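\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}

\title{Recolouring Sources Shows That\\ Finite Three-Colourable $(0,2)$-Graphs Are Bipartite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Payan asked whether a finite $(0,2)$-graph can be three-chromatic. Williamson recently showed that it cannot, using a least-squares argument for real edge-labels.

We give a short proof by recolouring. Starting from a proper colouring with values in $\Z/3\Z$, repeatedly subtract one from the colour of every vertex whose colour is one less than that of all its neighbours. A single counting lemma shows that this process ends up displaying a bipartition.
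\end{abstract}

\section{Background and statement}

Graphs are simple and undirected, and a three-colouring always means a proper colouring with values in $\Z/3\Z$.

\begin{definition}
A \emph{$(0,2)$-graph} is a graph in which any two distinct vertices that have a common neighbour have exactly two.
\end{definition}

After showing that cubelike graphs are never three-chromatic, Payan \cite{Payan} raised the corresponding question for finite $(0,2)$-graphs. Williamson \cite{Williamson} answered it with the following theorem, which we reprove here.

\begin{theorem}[Williamson]\label{thm:main}
Every finite $(0,2)$-graph that admits a three-colouring is bipartite. In particular, the chromatic number of a finite $(0,2)$-graph is never three.
\end{theorem}

Williamson first excludes triangles by counting in-neighbours in an orientation defined by the colouring. He then proves, by least squares and a maximum principle, that a real edge-label summing to zero on all $4$-cycles is a gradient, and applies this to a label obtained from the colouring. Related obstructions to three-colouring, based on winding numbers and a discrete fundamental group, are developed by Krebs and Sankar \cite{KS}.

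Our observation is that the first count already proves the whole theorem, once the colouring is allowed to change. No triangle-free reduction, edge-labels, linear algebra or winding numbers are needed, and we use no outside result.

The two ingredients are borrowed. The orientation and the count of in-neighbours are those of \cite[Lemma~3]{Williamson}, and counts of this kind go back to Mulder \cite{Mulder}. Reversing the edges at sources or sinks is a classical operation \cite{Pretzel,BG}, and its interpretation as a recolouring is also known; see \cite{CHJ,BB}. What we add is that, in a $(0,2)$-graph, reversing at all sources simultaneously raises the least in-degree among the vertices that are neither sources nor sinks.

\section{A recolouring lemma}

A three-colouring $c$ directs each edge: we write $u\to v$ when $u$ and $v$ are adjacent and $c(v)=c(u)+1$. A vertex is a \emph{source} if no edge enters it, a \emph{sink} if no edge leaves it, and \emph{mixed} if it is neither.

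Let $c'$ be obtained from $c$ by subtracting $1$ from the colour of every source. No two sources are adjacent, and all neighbours of a source $s$ have colour $c(s)+1=c'(s)-1$. So $c'$ is again a three-colouring, and
\begin{equation}\label{eq:reverse}
\parbox{0.8\textwidth}{every source of $c$ is a sink of $c'$, while every edge between two non-sources of $c$ keeps its direction.}
\end{equation}

\begin{lemma}\label{lem:step}
Let $c$ be a three-colouring of a $(0,2)$-graph, and let $k\ge1$. If every mixed vertex of $c$ has at least $k$ in-neighbours under $c$, then every mixed vertex of $c'$ has at least $k+1$ in-neighbours under $c'$.
\end{lemma}

\begin{proof}
Arrows and sources in this proof refer to $c$. Let $v$ be a mixed vertex of $c'$, and let $u$ be an in-neighbour of $v$ under $c'$. Neither $u$ nor $v$ is a sink of $c'$. By \eqref{eq:reverse}, neither is a source, and $u\to v$. Hence $u$ is a mixed vertex of $c$, so there are distinct vertices $x_1,\dots,x_k$ with $x_i\to u$.

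The vertices $x_i$ and $v$ have the different colours $c(u)-1$ and $c(u)+1$, and they share the neighbour $u$. They therefore share a second neighbour $y_i\ne u$. The only colour available to $y_i$ is $c(u)$, so
\[
    x_i\to y_i\to v.
\]
The $y_i$ are distinct: if $y_i=y_j$ with $i\ne j$, then $u$ and $y_i$ would have the three common neighbours $x_i,x_j,v$.

Thus $u,y_1,\dots,y_k$ are $k+1$ in-neighbours of $v$ under $c$. None of them is a source, and nor is $v$. By \eqref{eq:reverse}, they remain in-neighbours of $v$ under $c'$.
\end{proof}

\section{Proof of the theorem}

Let $c_1$ be a three-colouring of a $(0,2)$-graph $G$ with $n\ge1$ vertices, and put $c_{k+1}=c_k'$ for $k\ge1$. A mixed vertex of $c_1$ has an in-neighbour by definition. By Lemma~\ref{lem:step} and induction, every mixed vertex of $c_k$ has at least $k$ in-neighbours under $c_k$.

No vertex has $n$ neighbours, so $c_n$ has no mixed vertex. Under $c_n$, every edge therefore runs from a source to a non-source, and $G$ is bipartite. This proves Theorem~\ref{thm:main}.\qed

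\medskip
The argument also bounds the number of rounds, and it uses finiteness only to bound the degrees.

\begin{corollary}
Let $G$ be a three-coloured $(0,2)$-graph, finite or infinite, with finite maximum degree $\Delta\ge1$. After $\Delta-1$ rounds of recolouring, the sources and the non-sources form a bipartition of $G$.
\end{corollary}

\begin{proof}
A mixed vertex of $c_\Delta$ would have at least $\Delta$ in-neighbours as well as an out-neighbour. So there is none, and we conclude as above.
\end{proof}

\end{document}
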